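\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title[Stable graphs without the small index property]{A stable $\omega$-categorical graph\\ without the small index property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cl}{cl}
\newcommand{\cC}{\mathcal C}
\newcommand{\G}{\mathbf G}
\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}

\begin{document}

\begin{abstract}
Hodges, Hodkinson, Lascar and Shelah proved that countable $\omega$-stable $\omega$-categorical structures have the small index property. We show that this fails for stable $\omega$-categorical structures. In fact, every second countable profinite group is the Galois group of a stable $\omega$-categorical graph, and there are two such graphs which are not bi-interpretable although their automorphism groups are isomorphic as abstract groups. These results follow from a general encoding theorem: every complete countable many-sorted theory is interpretable in a theory of graphs with the same number of countable models, and the theory of graphs is stable whenever the given theory is.
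\end{abstract}

\maketitle

\section{Introduction and the Results}

Which model-theoretic assumptions on a countable structure $M$ guarantee that the topology of $\Aut(M)$ is determined by the group structure? The usual way to recover the topology is through the \emph{small index property}, which states that every subgroup of index less than $2^{\aleph_0}$ is open. The question is of particular interest when $M$ is $\omega$-categorical, because the topological group $\Aut(M)$ then determines $M$ up to bi-interpretability~\cite{AZ}.

The main positive result in terms of stability theory is due to Hodges, Hodkinson, Lascar and Shelah~\cite{HHLS}. If $M$ is $\omega$-categorical and \emph{$\omega$-stable}, then $M$ has the small index property, and $\Aut(M)$ is not the union of a countable chain of proper subgroups. By a theorem of Lachlan~\cite{Lachlan}, this covers all superstable $\omega$-categorical structures. It does not cover all stable ones, as Hrushovski's pseudoplane shows~\cite{Hrushovski}. To our knowledge, it has remained open whether stability alone suffices.

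The classical obstruction is a large Galois group. Write $\Aut(M)^\circ$ for the intersection of the open subgroups of finite index in $\Aut(M)$. For $\omega$-categorical $M$, the \emph{Galois group}
\[ \Gal(M):=\Aut(M)/\Aut(M)^\circ \]
is the profinite group induced on the algebraic imaginaries. Its finiteness is part of Lascar's notion of \emph{$G$-finiteness}~\cite{Lascar82}. Cherlin and Hrushovski obtained an infinite Galois group, and hence a failure of the small index property, by partitioning the $n$-tuples of a countable set generically into two unnamed classes for every $n$; see~\cite{Lascar82,Lascar91}. Evans and Hewitt~\cite{EH} used such partitions to realise arbitrary Galois groups, and to find $\omega$-categorical structures whose automorphism groups are isomorphic but not topologically isomorphic. Bodirsky, Evans, Kompatscher and Pinsker~\cite{BEKP} showed that one of the two structures can be taken in a finite language. All of these structures are unstable, since generic partitions have the independence property. Carnevale, Feller, Karl and Pinsker~\cite{CFKP} have recently announced structures without the small index property which are homogeneous in a finite relational language. These cannot be stable either, because a stable structure of this kind is $\omega$-stable.

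We show that stability places no restriction on the Galois group.

\begin{thm}\label{thm:galois}
For every second countable profinite group $\G$ there is a countable stable $\omega$-categorical graph $M$ such that $\Gal(M)$ is topologically isomorphic to $\G$.
\end{thm}

Hence both conclusions of~\cite{HHLS} fail for stable structures.

\begin{cor}\label{cor:sip}
There is a countable stable $\omega$-categorical graph $M$ which is not $G$-finite, such that $\Aut(M)$ has a non-open subgroup of index $2$ and is the union of a countable chain of proper subgroups.
\end{cor}

The topology cannot be recovered by other means either.

\begin{thm}\label{thm:reconstruction}
There are two countable stable $\omega$-categorical graphs whose automorphism groups are isomorphic as abstract groups, but which are not bi-interpretable.
\end{thm}

If infinitely many sorts are allowed, Theorem~\ref{thm:galois} is trivial: take the finite quotients of $\G$ as sorts. The task is to pass to one sort and a finite language. The Cherlin--Hrushovski construction achieves the first of these steps by representing the sorts on tuples of growing length. Hrushovski's encoding~\cite[Theorem~7.4.8]{Hodges} achieves the second by representing relations as finite configurations of growing size. Neither step preserves stability; for the second, see the remarks in the introduction of~\cite{BBHS}. Our main theorem performs both steps inside a sparse graph, where stability is preserved.

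\begin{thm}\label{thm:main}
Let $T$ be a complete theory in a countable many-sorted language. There are a complete theory $T^*$ of infinite graphs and an interpretation without parameters, assigning a model $N(M)$ of $T$ to every model $M$ of $T^*$, with the following properties.
\begin{enumerate}
\item The map $M\mapsto N(M)$ induces a bijection between the isomorphism types of countable models of $T^*$ and those of $T$.
\item $T^*$ is stable if and only if $T$ is stable.
\item For countable $M$, the induced homomorphism $\Aut(M)\to\Aut(N(M))$ is continuous, open and surjective, and its kernel has no proper open normal subgroup.
\end{enumerate}
\end{thm}

By the results of~\cite{Lachlan,HHLS} quoted above, none of these four statements remains true with ``superstable'' in place of ``stable''.

\section{Preliminaries}

Countable means finite or countably infinite, and all sorts are non-empty. Substructures and embeddings are always induced. A countable theory is stable if and only if it has at most $2^{\aleph_0}$ complete $1$-types over each model of size $2^{\aleph_0}$. In that case the same bound holds for types of countable tuples over sets of size at most $2^{\aleph_0}$.

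Automorphism groups of countable structures carry the topology of pointwise convergence, and are Polish groups. We write $\Sigma_{(A)}$ for the pointwise stabiliser of $A$ in $\Sigma$, and $\Sigma^\circ$ for the intersection of the open subgroups of finite index in $\Sigma$. A continuous surjective homomorphism between Polish groups is open~\cite[Theorem~1.2.6]{BK}.

It suffices to prove our results for structures in a finite language, because of the following fact.

\begin{fact}[{\cite[Theorem~5.5.1]{Hodges}}]\label{fact:graphs}
For every finite one-sorted language $L$, the class of $L$-structures with more than one element is bi-interpretable with a finitely axiomatisable class of graphs.
\end{fact}

Indeed, a bi-interpretation preserves stability, induces a bijection on isomorphism types of countable models, and induces topological isomorphisms of their automorphism groups.

The next fact is used only for Theorem~\ref{thm:reconstruction}. The group is that of~\cite[Theorem~4.1]{EH}.

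\begin{fact}[{\cite[Proposition~3.1 and Lemma~3.2]{BEKP}}]\label{fact:group}
There is a second countable profinite group $\G$ with a finite central subgroup $\F$ such that the quotient map $\G\to\G/\F$ has a section $\kappa$ which is a homomorphism of abstract groups, and such that $\G$ is not topologically isomorphic to $\G/\F\times\F$.
\end{fact}

For a real number $x$ we write $\{x\}:=x-\lfloor x\rfloor$.

\section{The Proof}

\subsection{Overview}
We proceed as follows.
\begin{itemize}
\item[(1)] We fix one of Hrushovski's classes of sparse finite graphs. It has free amalgamation over closed subgraphs.
\item[(2)] We show that every graph in the class is a closed subgraph of arbitrarily large \emph{indecomposable} graphs in the class. A copy of an indecomposable graph in a free amalgam always lies in one of the two factors.
\item[(3)] We assign an indecomposable graph to each sort of $T$, and label its closed copies generically by elements of that sort. We assign a further indecomposable graph to each relation of $T$, and allow closed copies of it only over labels which satisfy the relation.
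\item[(4)] The latter graphs make the labels and the relations of $T$ interpretable in a finite language.
\item[(5)] The labels do not affect stability. A point is freely amalgamated with a model over a countable set, and by indecomposability it contributes only countably many new labels.
\item[(6)] We determine the kernel of the action on the labels, and apply the construction to theories with finite sorts.
\end{itemize}
Step~(1) and the dimension argument in step~(5) are standard. They are due to Hrushovski~\cite{Hrushovski}; see also~\cite{Wagner,Herwig}. We use the normalisation of~\cite{BBHS} and include the short proofs. The main combinatorial work is in step~(2).

\subsection{A class of sparse graphs}

Given a real number $\alpha$, call a positive integer $q$ \emph{good} if there is an integer $p$ coprime to $q$ with
\[ 0<p-q\alpha<\exp(-q^2). \]
For each $j$, the set of $\alpha$ for which some $q\geq j$ is good is open and dense. By the Baire category theorem we can fix an irrational $\alpha\in(5,6)$ for which infinitely many $q$ are good.

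Let $q$ be good, put $\theta:=p-q\alpha$, and let $1\leq\ell\leq\exp(q^2)/2$. Let $r\in\{1,\dots,q\}$ be congruent to $p\ell$ modulo $q$. Since $0<\ell\theta<1/2$, we have
\begin{equation}\label{eq:frac}
\{\alpha\ell\}=\frac{r-\ell\theta}{q}\ \geq\ \frac{1-\ell\theta}{q}\ >\ \frac1{2q}.
\end{equation}
Define
\[ \eta(k):=\min_{1\leq b\leq k}\frac{\{\alpha b\}}{b},\qquad f(n):=\sum_{k=1}^n\eta(k). \]
The function $\eta$ is non-increasing and $0<\eta(k)<1/k$. In particular, $f(n+1)-f(n)<1$, and $f(n)\leq1+\log n$ for $n\geq1$. For good $q$ and $k\leq\exp(q^2)/2$, we get $\eta(k)\geq1/(2qk)$ from~\eqref{eq:frac}. Hence $f(\lfloor\exp(q^2)/2\rfloor)\geq(q^2-1)/(2q)$, and so $f$ tends to infinity.

Let $L$ consist of binary relation symbols $E,E_0,\dots,E_5$ and a unary relation symbol $U$. A \emph{decorated graph} is an $L$-structure in which $E$ is symmetric and irreflexive and every $E_j$ is contained in $E$. It is \emph{plain} if $E_0,\dots,E_5$ and $U$ are empty. By edges we always mean the undirected edges given by $E$. For finite subsets $X,Y$ of a decorated graph put
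\[ \delta(X):=\alpha|X|-(\text{number of edges in }X),\qquad \delta(X/Y):=\delta(X\cup Y)-\delta(Y). \]
Counting edges shows that $\delta$ is submodular, and that
\begin{equation}\label{eq:mono}
\delta(Z/Y')\leq\delta(Z/Y)\qquad\text{if }Y\subseteq Y'\text{ and }Z\cap Y'=\emptyset.
\end{equation}

A finite subset $A$ of a decorated graph $B$ is \emph{closed} in $B$, written $A\leq B$, if $\delta(X)>\delta(A)$ for all finite $X$ with $A\subsetneq X\subseteq B$. An embedding is \emph{closed} if its image is. By~\eqref{eq:mono},
\begin{equation}\label{eq:trace}
A\leq B\text{ and }X\subseteq B\quad\Longrightarrow\quad A\cap X\leq X.
\end{equation}
It follows that $\leq$ is transitive: if $A\leq B\leq C$ and $A\subsetneq X\subseteq C$, then $\delta(X)\geq\delta(X\cap B)\geq\delta(A)$, and one of the two inequalities is strict.

\begin{nota}
Let $\cC$ be the class of finite decorated graphs $A$ such that $\delta(X)\geq f(|X|)$ for all $X\subseteq A$.
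\end{nota}

A single vertex belongs to $\cC$, and the empty set is closed in every member of $\cC$. The \emph{free amalgam} of $B_1$ and $B_2$ over $A=B_1\cap B_2$ is their union, with no further relations. For $A=\emptyset$ we denote it by $B_1\sqcup B_2$.

\begin{lem}\label{lem:amalgam}\
\begin{enumerate}
\item If $Y\subsetneq X$, $|X\setminus Y|\leq|Y|$ and $\delta(X)>\delta(Y)\geq f(|Y|)$, then $\delta(X)\geq f(|X|)$.
\item If $B_1,B_2\in\cC$ and $A$ is closed in both, then their free amalgam $B$ over $A$ belongs to $\cC$, and $B_1,B_2\leq B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $b:=|X\setminus Y|$. The positive number $\delta(X)-\delta(Y)$ differs from $\alpha b$ by an integer. Hence it is at least $\{\alpha b\}\geq b\,\eta(|Y|)\geq f(|X|)-f(|Y|)$.

(2) For non-empty $Z\subseteq B\setminus B_i$ we have $\delta(Z/B_i)=\delta(Z/A)>0$, so $B_i\leq B$. Let $X\subseteq B$. By symmetry, assume that $|X\setminus B_1|\leq|X\setminus B_2|$. Then either $X\subseteq B_1$, or~(1) applies to $Y:=X\cap B_1$.
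\end{proof}

\subsection{Embedding graphs into indecomposable graphs}

Call a finite decorated graph \emph{indecomposable} if it is not the union of two proper closed subsets. We obtain such graphs by attaching a long cycle with evenly distributed edges, so that $\delta$ increases only very slightly. Extensions with a very small change of $\delta$ are a familiar tool in the theory of sparse random graphs; see, for example,~\cite{Laskowski}. Here we also have to stay within $\cC$.

Let $D\in\cC$ be plain, and let $q$ be good, with $p$ as above. Throughout, $q$ is assumed to be sufficiently large; in particular $|D|\leq q/8$. Add isolated vertices to $D$ to obtain a plain graph $P=\{v_0,\dots,v_{q-1}\}$ with exactly $q$ vertices. Then $D\leq P\in\cC$. Choose $m$ such that
\[ q^4\leq m<q^4+q\qquad\text{and}\qquad pm\equiv1\pmod q, \]
and put
\[ t_i:=\lfloor\alpha i\rfloor-\lfloor\alpha(i-1)\rfloor-1\in\{4,5\}\qquad(1\leq i\leq m). \]
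The decorated graph $G(D,q)$ is obtained from $P$ as follows.
\begin{itemize}
\item Add a cycle $H$ on new vertices $h_1,\dots,h_m$. Put the pairs $(h_i,h_{i+1})$ for $i<m$ and the pair $(h_m,h_1)$ into $E_0$, and let $U:=\{h_1\}$.
\item For $1\leq i\leq m$ and $1\leq j\leq t_i$, let $s:=t_1+\dots+t_{i-1}+j$. Join $h_i$ to $v_{s\bmod q}$, and put $(h_i,v_{s\bmod q})$ into $E_j$. We call this edge \emph{spoke number $s$}.
\end{itemize}

\begin{prop}\label{prop:gadget}
For every plain $D\in\cC$ and every sufficiently large good $q$, the decorated graph $G:=G(D,q)$ has the following properties:
\begin{enumerate}
\item $D\leq G$;
\item $G\in\cC$;
\item $G$ is indecomposable.
\end{enumerate}
\end{prop}

\begin{proof}
An \emph{arc} of length $\ell$, where $1\leq\ell<m$, is a set of $\ell$ cyclically consecutive vertices of $H$. Every proper subset of $H$ is the disjoint union of its maximal arcs, and there are no edges between these arcs. For $X\subseteq G$ we write $X_P:=X\cap P$ and $X_H:=X\cap H$.

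We begin with two estimates. Since $\sum_{i=1}^m(t_i+1)=\lfloor\alpha m\rfloor$, we have $\delta(H/P)=\{\alpha m\}$. Let $J$ be the arc of length $\ell$ starting at $h_{a+1}$, where $0\leq a<m$. Then
\[ \sum_{h_i\in J}(t_i+1)\leq\lfloor\alpha(a+\ell)\rfloor-\lfloor\alpha a\rfloor\leq\lfloor\alpha\ell\rfloor+1. \]
If $a+\ell>m$, the first inequality uses $\lfloor\alpha m\rfloor+\lfloor\alpha(a+\ell-m)\rfloor\leq\lfloor\alpha(a+\ell)\rfloor$. As $J$ spans $\ell-1$ edges, it follows that $\delta(J/P)\geq\{\alpha\ell\}$. By the choice of $m$, formula~\eqref{eq:frac} gives $\{\alpha m\}=(1-m\theta)/q<\{\alpha\ell\}$. Thus every arc $J$ satisfies
\begin{equation}\label{eq:arc}
\delta(J/P)>\delta(H/P)>\frac1{2q}.
\end{equation}
Next, let $J$ be an arc or all of $H$, and let $n\geq4|J|$ be the number of spokes starting in $J$. Their numbers form at most two intervals of integers. Hence
\begin{equation}\label{eq:spokes}
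\text{each vertex of $P$ lies on at least $n/q-2$ and at most $n/q+2$ of these spokes.}
\end{equation}

(1) By~\eqref{eq:arc} we have $P\leq G$, and so $D\leq G$.

(2) We show that $\delta(X)\geq f(|X|)$ by induction on $|X|$. We may assume that $X_H\neq\emptyset$, and then $\delta(X)>\delta(X_P)$ by~\eqref{eq:trace}.

If $|X_P|\geq q/4$, then $X_P$ contains at least $q/8$ of the isolated vertices added to $D$. For large $q$ this gives
\[ \delta(X)\geq\alpha q/8\geq1+\log(q+m)\geq f(|X|). \]
So assume that $|X_P|<q/4$. If $X_H$ has at least two maximal arcs, let $J$ be a shortest one. Then $\delta(J/X\setminus J)=\delta(J/X_P)\geq\delta(J/P)>0$, and Lemma~\ref{lem:amalgam}(1) applies to $Y:=X\setminus J$.

Otherwise $X_H$ is an arc or all of $H$. Let $\ell:=|X_H|$. If $\ell\leq|X_P|$, then Lemma~\ref{lem:amalgam}(1) applies to $Y:=X_P$. If $\ell>|X_P|$, let $n\geq4\ell$ be the number of spokes starting in $X_H$. By~\eqref{eq:spokes}, the number of those which end outside $X_P$ is at least
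\[ n-|X_P|(n/q+2)\geq3n/4-2\ell\geq\ell. \]
Therefore $\delta(X)\geq\delta(X_P)+\delta(X_H/P)+\ell\geq f(|X_P|)+\ell\geq f(|X|)$.

(3) It suffices to show that every proper closed subset $X$ of $G$ satisfies $|X_H|<m/2$. Suppose that $|X_H|\geq m/2$. Since $X$ is closed and proper,
\[ \delta(X)<\delta(G)<6q+1. \]
If $P\subseteq X$, then $X_H$ is a non-empty proper subset of $H$, and~\eqref{eq:arc} gives $\delta(X)>\delta(G)$, a contradiction. So there is $v\in P\setminus X$. As $\delta(\{v\}/X)>0$ and $\alpha<6$, the vertex $v$ has at most five neighbours in $X$. By~\eqref{eq:spokes}, every arc of length $2q$ contains at least six neighbours of $v$. So $X_H$ contains no such arc, and hence has at least $m/(4q)$ maximal arcs. By~\eqref{eq:mono} and~\eqref{eq:arc},
\[ \delta(X)\geq\delta(X_P)+\frac m{4q}\cdot\frac1{2q}\geq\frac{q^2}8. \]
For large $q$ this is again a contradiction.
\end{proof}

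\subsection{Labelling a sparse graph by a model}

Let $T$ be as in Theorem~\ref{thm:main}. We may assume that its language is relational, that all relation symbols have positive arity, and that for each sort $S$ there is a relation symbol $=_S$ interpreted as equality on $S$.

\begin{nota}\label{nota:patterns}
We choose pairwise distinct good numbers $q_S$ and $q_R$, one for each sort $S$ and each relation symbol $R$, large enough for Proposition~\ref{prop:gadget} to apply below.
\begin{itemize}
\item For a sort $S$, let $F_S$ be the plain graph underlying $G(\emptyset,q_S)$.
\item For a relation symbol $R$ on $S_1\times\dots\times S_k$, let
\[ D_R:=F_{S_1}\sqcup\dots\sqcup F_{S_k}\qquad\text{and}\qquad G_R:=G(D_R,q_R). \]
We write $\iota_j\colon F_{S_j}\to D_R\leq G_R$ for the inclusion of the $j$-th summand. It is a closed embedding.
\end{itemize}
\end{nota}

All $F_S$ and $G_R$ are indecomposable members of $\cC$, and only finitely many of them embed into any given finite structure.

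\begin{lem}\label{lem:rigid}
No $G_R$ embeds into a plain graph. If $g\colon G_{R'}\to G_R$ is an embedding, then $R'=R$ and $g$ is the identity.
\end{lem}

\begin{proof}
The first statement holds because $U$ is non-empty in $G_R$. The relation $E_0$ is a single directed cycle in both $G_{R'}$ and $G_R$, so the two cycles have the same length. Hence $q_{R'}=q_R$ and $R'=R$. Now $U$ and $E_0$ force $g$ to fix $H$ pointwise. Every vertex of $P$ is the unique $E_j$-successor of some vertex of $H$ for some $j\geq1$, so it is fixed as well.
\end{proof}

Let $N\models T$, and let $B$ be a decorated graph whose finite subsets belong to $\cC$. An \emph{$N$-labelling} of $B$ is a map $\lambda$ which assigns an element $\lambda(e)\in S^N$ to every closed embedding $e\colon F_S\to B$, for every sort $S$, subject to the condition
\begin{equation}\label{eq:constraint}
N\models R\bigl(\lambda(g\iota_1),\dots,\lambda(g\iota_k)\bigr)\qquad\text{for every $R$ and every closed embedding }g\colon G_R\to B.
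\end{equation}
If $A\leq B$, then the closed embeddings into $A$ are precisely the closed embeddings into $B$ with image in $A$. So $\lambda$ restricts to a labelling of $A$, whose values we call the \emph{labels of $A$}.

\begin{lem}\label{lem:labels}\
\begin{enumerate}
\item In the situation of Lemma~\ref{lem:amalgam}(2), any $N$-labellings of $B_1$ and $B_2$ which agree on $A$ have a unique common extension to an $N$-labelling of $B$.
\item On a plain graph, condition~\eqref{eq:constraint} is void.
\item Every $N$-labelling $\lambda$ of $D_R$ with $N\models R(\lambda(\iota_1),\dots,\lambda(\iota_k))$ extends to an $N$-labelling of $G_R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $X\subseteq B$ is a copy of some $F_S$ or $G_R$, then $X\cap B_1$ and $X\cap B_2$ are closed in $X$ by~\eqref{eq:trace}, and they cover $X$. By indecomposability, $X$ is contained in $B_1$ or in $B_2$. So there are no new labels to choose and no new conditions to check.

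(2) This is the first statement of Lemma~\ref{lem:rigid}.

(3) Choose the missing labels arbitrarily. By Lemma~\ref{lem:rigid}, the only instance of~\eqref{eq:constraint} is the one for the identity of $G_R$, and it holds by assumption.
\end{proof}

Let $M$ be a decorated graph whose finite subsets belong to $\cC$, and let $X\subseteq M$ be finite. Since $f$ tends to infinity, the finite sets $Y\supseteq X$ with $\delta(Y)\leq\delta(X)$ have size bounded in terms of $|X|$. This has two consequences. First, for each $n$, closedness of an $n$-element subset of $M$ is expressed by an $L$-formula which does not depend on $M$. Second, $\delta$ attains a minimum on the finite supersets of $X$. A superset $Y$ attaining it is closed, because $\alpha$ is irrational. If $X\subseteq A\leq M$, then $Y\cap A\leq Y$, and minimality forces $Y\subseteq A$. So $Y$ is unique, and it is the least closed superset of $X$. We denote it by $\cl(X)$.

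\begin{nota}
Let $T^+$ be the theory of the many-sorted structures $(M,N,\lambda)$ such that:
\begin{itemize}
\item $N\models T$, and $M$ is a decorated graph whose finite subsets belong to $\cC$;
\item $\lambda$ is an $N$-labelling of $M$, whose graph is given by one relation symbol for each sort of $T$;
\item (\emph{extension axioms}) if $A\leq M$ is finite, $A\leq B\in\cC$, and $\nu$ is an $N$-labelling of $B$ which agrees with $\lambda$ on $A$, then there is a closed embedding $B\to M$ over $A$ which carries $\nu$ to $\lambda$.
\end{itemize}
\end{nota}

These conditions are first-order. Closedness is definable, and a labelling of a fixed finite $B$ is a finite tuple from $N$ satisfying a quantifier-free formula.

Given two models $(M,N,\lambda)$ and $(M',N',\lambda')$ of $T^+$, call $(g,\sigma)$ a \emph{compatible pair} if
\begin{itemize}
\item $g\colon A\to A'$ is an isomorphism between finite closed subsets of $M$ and $M'$;
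\item $\sigma$ is a partial elementary map from $N$ to $N'$, defined on all labels of $A$;
\item $\lambda'(ge)=\sigma(\lambda(e))$ for every closed embedding $e\colon F_S\to A$.
\end{itemize}

\begin{prop}\label{prop:generic}\
\begin{enumerate}
\item Every countable $N\models T$ is part of a countable model $(M,N,\lambda)$ of $T^+$.
\item Let $(g,\sigma)$ be a compatible pair between countable models, where $\sigma\colon N\to N'$ is an isomorphism. Then $g\cup\sigma$ extends to an isomorphism between the two models.
\item For every compatible pair $(g,\sigma)$, the map $g\cup\sigma$ is elementary. In particular, $T^+$ is complete.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Build a chain $\emptyset=A_0\leq A_1\leq\cdots$ of $N$-labelled members of $\cC$. At each step, use Lemma~\ref{lem:labels}(1) to amalgamate $A_i$ freely with some labelled $B$ over a common closed subset. There are only countably many such tasks, so we can arrange that each is eventually carried out. The union of the chain satisfies the extension axioms.

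(2) Let $A$ be the domain of $g$, let $b\in M$, and put $B:=\cl(A\cup\{b\})$. Apply $\sigma$ to the labels of $B$. The extension axioms in $M'$ then extend $g$ to a closed embedding $g'\colon B\to M'$ such that $(g',\sigma)$ is compatible. The situation is symmetric, so the claim follows by back-and-forth.

(3) We may assume that $\sigma$ is finite and that both models are $\omega$-saturated. A compatible pair is a partial isomorphism. By saturation, $\sigma$ can be extended to any finitely many further elements of $N$, and in particular to the labels of any finite closed set. The argument for~(2) therefore shows that the finite compatible pairs form a back-and-forth system. Completeness follows by considering the empty pair.
\end{proof}

\subsection{Recovering the labels in a finite language}

We regard an embedding of $F_S$ into $M$ as a tuple of length $|F_S|$. For each relation symbol $R$ of $T$, let $W_R(e_1,\dots,e_k)$ be the $L$-formula which says that there is a closed embedding $g$ of $G_R$ with $g\iota_j=e_j$ for all $j$.

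\begin{lem}\label{lem:definable}
Let $(M,N,\lambda)\models T^+$.
\begin{enumerate}
\item Every element of $S^N$ is the label of a closed embedding $F_S\to M$.
\item $N\models R(s_1,\dots,s_k)$ if and only if there are closed embeddings $e_1,\dots,e_k$ with labels $s_1,\dots,s_k$ such that $M\models W_R(e_1,\dots,e_k)$.
\item Two closed embeddings $e,e'\colon F_S\to M$ have the same label if and only if
\[ M\models\exists e''\,\bigl(W_{=_S}(e,e'')\wedge W_{=_S}(e',e'')\bigr). \]
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:labels}(2), we can label $F_S$ so that the identity has any prescribed label. The extension axioms with $A=\emptyset$ give~(1). The ``if'' directions of~(2) and~(3) follow from~\eqref{eq:constraint}.

For the converses, we use the following consequence of Lemma~\ref{lem:labels}(3) and the extension axioms.
\begin{itemize}
\item[$(*)$] If $h\colon D_R\to M$ is a closed embedding and $N\models R(\lambda(h\iota_1),\dots,\lambda(h\iota_k))$, then $M\models W_R(h\iota_1,\dots,h\iota_k)$.
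\end{itemize}
For~(2), label $D_R$ so that $\iota_j$ has label $s_j$, embed it by the extension axioms, and apply~$(*)$.

For~(3), suppose that $\lambda(e)=\lambda(e')=s$, and let $A\leq M$ be finite and contain the images of $e$ and $e'$. Label $F_S$ so that the identity has label $s$. By Lemma~\ref{lem:labels}(1) and the extension axioms, there is a closed label-preserving embedding of $A\sqcup F_S$ into $M$ over $A$. Let $e''$ be its restriction to $F_S$. Since the image of $e$ is closed in $A$, the maps $e$ and $e''$ together form a closed embedding of $D_{=_S}$ into $M$. So $W_{=_S}(e,e'')$ holds by~$(*)$. The same argument applies to $e'$ and $e''$.
\end{proof}

\begin{nota}\label{nota:Tstar}
Let $T^*$ be the complete $L$-theory of the sort $M$ in models of $T^+$.
\end{nota}

Lemma~\ref{lem:definable} interprets $N$ and $\lambda$ in the $L$-structure $M$, by formulas which do not depend on the model. Under this interpretation, the axioms of $T^+$ translate into $L$-sentences belonging to $T^*$. Hence every model $M$ of $T^*$ gives rise to a model $(M,N(M),\lambda_M)$ of $T^+$. By the lemma, every model of $T^+$ is isomorphic to one of this form by an isomorphism which is the identity on $M$.

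\subsection{Counting types}

\begin{prop}\label{prop:stable}
If $T$ is stable, then so is $T^*$.
\end{prop}

\begin{proof}
We work in a sufficiently saturated model $(M,N,\lambda)$ of $T^+$. For an arbitrary $W\subseteq M$, let $\cl(W)$ be the union of the closures of its finite subsets, and call $W$ closed if $\cl(W)=W$. If $W$ is closed and $X$ is finite, then $W\cap X=\cl(W\cap X)\cap X$ is closed in $X$. Moreover, a finite subset of a closed set $W$ is closed in $M$ if and only if it is closed in $W$.

For finite $X\subseteq M$ and $a\in M$, put
\[ d(X):=\delta(\cl(X)),\qquad d(a/X):=d(X\cup\{a\})-d(X). \]
Since $d(X)$ is the minimum of $\delta$ on the finite supersets of $X$, the function $d$ is monotone. It is also submodular:
\[ d(X\cup X')+d(X\cap X')\leq\delta(\cl(X)\cup\cl(X'))+\delta(\cl(X)\cap\cl(X'))\leq d(X)+d(X'). \]
Hence $0\leq d(a/X')\leq d(a/X)$ whenever $X\subseteq X'$.

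Let $B$ be an elementary $L$-substructure of $M$ of size $2^{\aleph_0}$. It is closed, because closedness of finite sets is definable. Let $a\in M$, and let $\gamma$ be the infimum of $d(a/X)$ over the finite $X\subseteq B$. Choose a countable $C'\subseteq B$ whose finite subsets give the same infimum, and put
\[ Y:=\cl(C'\cup\{a\}),\qquad C:=Y\cap B. \]
Both sets are countable and closed.

\smallskip
\emph{Claim.} There are no edges between $Y\setminus C$ and $B\setminus C$, and $Y\cup B$ is closed.
\smallskip

Let $W\subseteq Y\cup B$ be finite, and let $0<\varepsilon<1$. Choose a finite $C_1\subseteq C'$ such that $d(a/C_1)<\gamma+\varepsilon$ and $Y_0:=\cl(C_1\cup\{a\})$ contains $W\cap Y$. The set $C_0:=Y_0\cap B$ is closed and contains $C_1$, and $\cl(C_0\cup\{a\})=Y_0$. Thus
\[ \delta(Y_0)-\delta(C_0)=d(a/C_0)<\gamma+\varepsilon. \]
Put $B_0:=\cl(C_0\cup(W\cap B))$ and $V:=Y_0\cup B_0$. Then $Y_0\cap B_0=C_0$ and $W\subseteq V\subseteq Y\cup B$. If $r$ is the number of edges between $Y_0\setminus C_0$ and $B_0\setminus C_0$, then
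\[ \delta(V)+r=\delta(B_0)+\delta(Y_0)-\delta(C_0)<d(B_0)+\gamma+\varepsilon\leq d(B_0\cup\{a\})+\varepsilon\leq d(V)+\varepsilon. \]
As $d(V)\leq\delta(V)$, we conclude that $r=0$ and $d(V)>\delta(V)-\varepsilon$. Since $W$ was arbitrary, the first part of the claim follows.

Now suppose that $\cl(X)\not\subseteq Y\cup B$ for some finite $X\subseteq Y\cup B$. Put $W:=\cl(X)\cap(Y\cup B)$ and $Z:=\cl(X)\setminus W$. Then $\delta(Z/W)<0$, since $\cl(X)$ is the only superset of $X$ at which $\delta$ is minimal. Construct $V$ as above, with $\varepsilon<-\delta(Z/W)$. By~\eqref{eq:mono},
\[ d(V)\leq\delta(V\cup Z)\leq\delta(V)+\delta(Z/W)<\delta(V)-\varepsilon. \]
This contradiction proves the claim.

\smallskip
Enumerate $Y$ as $(y_i)_{i\in\omega}$, possibly with repetitions, where $y_0=a$. We associate with $a$ the following data:
\begin{itemize}
\item the partial map $i\mapsto y_i$, restricted to those $i$ with $y_i\in B$;
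\item the quantifier-free $L$-type of $(y_i)_{i\in\omega}$, which also determines the tuples of indices that give closed embeddings of the graphs $F_S$;
\item the type in $N$ of the countable family of labels of these embeddings, over the set of labels of $B$.
\end{itemize}
Since $T$ is stable, there are at most $2^{\aleph_0}$ possibilities for these data.

Suppose that $a$ and $a'$ have the same data, with enumerated sets $Y$ and $Y'$. By the claim, the map $g$ which fixes $B$ pointwise and sends $y_i$ to $y'_i$ is an isomorphism between the closed sets $Y\cup B$ and $Y'\cup B$. There is also an elementary map $\sigma$ in $N$ which fixes the labels of $B$ and sends the labels of $Y$ to the corresponding labels of $Y'$. By indecomposability, every copy of an $F_S$ in $Y\cup B$ is contained in $Y$ or in $B$. Hence the restriction of $g$ to any finite closed subset of $Y\cup B$ forms a compatible pair with $\sigma$. By Proposition~\ref{prop:generic}(3), the map $g$ is elementary, so $a$ and $a'$ have the same type over $B$. Thus there are at most $2^{\aleph_0}$ complete $1$-types over $B$.
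\end{proof}

\subsection{The kernel of the action on the labels}

\begin{lem}\label{lem:kernel}
Let $(M,N,\lambda)$ be a countable model of $T^+$, and let $K$ be the group of automorphisms of $M$ which preserve all labels. Then $K$ has no proper open normal subgroup.
\end{lem}

\begin{proof}
Let $\Lambda$ be an open normal subgroup of $K$, and choose a finite closed $A$ with $K_{(A)}\subseteq\Lambda$. Let $g\in K$, and put $B:=\cl(A\cup gA)$. Form the labelled disjoint union of $B$ and a copy of $A$, and embed it into $M$ over $B$ by the extension axioms. Let $A'$ be the image of the copy.

By Proposition~\ref{prop:generic}(2), applied with $\sigma$ the identity, we have $A'=hA$ for some $h\in K$. As $\Lambda$ is normal, it contains $K_{(A')}=hK_{(A)}h^{-1}$.

Both $A\sqcup A'$ and $gA\sqcup A'$ are closed in $B\sqcup A'$, and hence in $M$. The map between them which agrees with $g$ on $A$ and fixes $A'$ pointwise is an isomorphism. It preserves labels by the uniqueness in Lemma~\ref{lem:labels}(1). So it extends to some $k\in K_{(A')}\subseteq\Lambda$. Finally $k^{-1}g\in K_{(A)}\subseteq\Lambda$, and therefore $g\in\Lambda$.
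\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:graphs}, it suffices to verify (1)--(3) for the $L$-theory $T^*$ of Notation~\ref{nota:Tstar}. Its models are infinite by the extension axioms.

The map in~(1) is surjective by Proposition~\ref{prop:generic}(1). By Proposition~\ref{prop:generic}(2), applied with $g$ the empty map, every isomorphism $N(M)\to N(M')$ for countable $M,M'$ is induced by an isomorphism $M\to M'$. This shows that the map in~(1) is injective and that the homomorphism in~(3) is surjective. The homomorphism is continuous because it comes from an interpretation, and hence it is open. Its kernel is the group $K$ of Lemma~\ref{lem:kernel}.

One direction of~(2) is Proposition~\ref{prop:stable}. The other holds because $T$ is interpretable in $T^*$.
\end{proof}

\subsection{Encoding profinite groups}

\begin{lem}\label{lem:component}
Let $\mu$ be a continuous homomorphism from a Polish group $\Sigma$ onto a second countable profinite group $\G$. Suppose that its kernel $K$ has no proper open normal subgroup. Then $\Sigma^\circ=K$, and $\Sigma/\Sigma^\circ$ is topologically isomorphic to $\G$.
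\end{lem}

\begin{proof}
Every open subgroup of finite index in $\Sigma$ contains an open normal subgroup of $\Sigma$. The intersection of the latter with $K$ must be $K$. Hence $K\subseteq\Sigma^\circ$. Conversely, $K$ is the intersection of the preimages of the open subgroups of $\G$, and these have finite index. The last statement holds because $\mu$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
Choose a descending sequence $(\G_i)_{i\in\omega}$ of open normal subgroups of $\G$ with trivial intersection. Let $N$ be the structure with sorts $\G/\G_i$, equipped with the right translations of each sort and the projections $\G/\G_{i+1}\to\G/\G_i$. Its automorphisms are the coherent families of left translations, so $\Aut(N)$ is topologically isomorphic to $\G$.

All sorts of $N$ are finite. Hence its theory $T$ is stable and has only one model up to isomorphism. By Theorem~\ref{thm:main}(1) and~(2), the theory $T^*$ is stable and has a unique countable model $M$. By Theorem~\ref{thm:main}(3) and Lemma~\ref{lem:component}, the group $\Gal(M)$ is topologically isomorphic to $\G$.
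\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sip}]
Apply Theorem~\ref{thm:galois} to $\G:=(\mathbb Z/2\mathbb Z)^\omega$. Then $\Gal(M)$ is infinite, so $M$ is not $G$-finite. The limit along a non-principal ultrafilter on $\omega$ is a homomorphism from $\G$ onto $\mathbb Z/2\mathbb Z$ with dense kernel. The preimage of this kernel in $\Aut(M)$ has index $2$. It is not open, because the quotient map $\Aut(M)\to\G$ is open.

Moreover, $\G$ is an infinite-dimensional vector space over the two-element field, and hence the union of a countable chain of proper subspaces. Their preimages form the required chain in $\Aut(M)$.
\end{proof}

For the last theorem we lift the isomorphism behind Fact~\ref{fact:group} to automorphism groups, as is done in~\cite{EH} and~\cite[Section~3.4]{BEKP}. We describe the lift as a fibre product, which shows that it preserves both stability and finiteness of the language.

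\begin{proof}[Proof of Theorem~\ref{thm:reconstruction}]
Let $\G$, $\F$ and $\kappa$ be as in Fact~\ref{fact:group}. The proof of Theorem~\ref{thm:galois} yields a countable stable $\omega$-categorical graph $M$, with automorphism group $\Sigma$, and a continuous surjective homomorphism $\mu\colon\Sigma\to\G/\F$ whose kernel $K$ has no proper open normal subgroup. Consider the Polish groups
\[ \Delta:=\Sigma\times\F\qquad\text{and}\qquad\Gamma:=\{(s,g)\in\Sigma\times\G:\mu(s)=g\F\}. \]
Since $\F$ is central, the map $(s,z)\mapsto(s,\kappa(\mu(s))z)$ is an isomorphism of abstract groups from $\Delta$ onto $\Gamma$.

The natural surjections $\Delta\to\G/\F\times\F$ and $\Gamma\to\G$ both have kernel $K\times\{1\}$. By Lemma~\ref{lem:component}, the quotients $\Delta/\Delta^\circ$ and $\Gamma/\Gamma^\circ$ are topologically isomorphic to $\G/\F\times\F$ and to $\G$, respectively. Hence $\Delta$ and $\Gamma$ are not topologically isomorphic, and structures with these automorphism groups are not bi-interpretable. By Fact~\ref{fact:graphs}, it remains to realise both groups by stable $\omega$-categorical structures in finite languages.

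For a finite group $\Q$, let $M_\Q$ be the disjoint union of $M$ and $\Q$, with a predicate for $\Q$ and the graphs of the right translations of $\Q$. This structure is stable and $\omega$-categorical, has a finite language, and has automorphism group $\Sigma\times\Q$. In particular, $M_\F$ realises $\Delta$.

To realise $\Gamma$, choose an open normal subgroup $\G_0$ of $\G$ which meets $\F$ trivially, and put $\Q:=\G/\G_0$. The continuous homomorphism $(s,g)\mapsto(s,g\G_0)$ from $\Gamma$ to $\Sigma\times\Q$ is injective. Its image $\Gamma'$ consists of the pairs $(s,c)$ such that $\mu(s)$ and $c$ have the same image in the finite group $\G/\G_0\F$. So $\Gamma'$ is an open subgroup of finite index in $\Aut(M_\Q)$, and it is topologically isomorphic to $\Gamma$.

Choose a finite tuple $\bar a$ in $M_\Q$ whose stabiliser is contained in $\Gamma'$, and let $O$ be the $\Gamma'$-orbit of $\bar a$. Then $\Aut(M_\Q,O)=\Gamma'$. The expansion $(M_\Q,O)$ is $\omega$-categorical because $\Gamma'$ has finite index in an oligomorphic group. The relation $O$ is invariant under the stabiliser of $\bar a$, and hence definable in $M_\Q$ with parameters $\bar a$. So the expansion is stable as well.
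\end{proof}

\section{Open Problems}

Our graphs were built to have a large Galois group. We do not know whether the phenomenon is present, up to a finite cover, in every stable $\omega$-categorical structure outside the scope of~\cite{HHLS}.

\begin{quest}
Let $M$ be a countable stable $\omega$-categorical structure which is not $\omega$-stable. Does $M$ have a finite cover with infinite Galois group?
\end{quest}

Theorem~\ref{thm:main} fails for superstability because of theories with infinitely many finite sorts. This obstruction disappears when there is only one sort.

\begin{quest}
Is every complete superstable theory in a countable one-sorted language interpretable in a complete superstable theory of graphs in such a way that Theorem~\ref{thm:main}(1) holds?
\end{quest}

\end{document}
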